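\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathcal{D}}

\title[On Fixed Point Shifts]
{On Fixed Point Shifts \\ of Inert Automorphisms of Prime Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer the question of Smillie and Long on the fixed point shifts of
inert involutions, for every mixing shift of finite type $X$ and with $2$
replaced by any prime $p$. A proper subshift $Y$ is the fixed point set of
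an inert automorphism of $X$ of order $p$ if and only if it is of finite
type, it is shift equivalent to $X$ over $\FF_p$, and the periodic orbits of
$X \setminus Y$ can be arranged in $p$-cascades. The second condition does
not follow from the other two. The automorphism is constructed on $X$
itself, by realizing an equivalence of matrices over $\FF_p[t]$ with moves
on a graph. Bounded generation of congruence subgroups ensures that the
graph has enough edges for these moves.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a problem in symbolic dynamics that comes from the
H\'{e}non map. Suppose that a quadratic H\'{e}non map with real coefficients
is a horseshoe in $\mathbb{C}^2$. Its bounded orbits form a copy of the full
$2$-shift. Complex conjugation is an involution of this shift, and the real
bounded orbits are its fixed points \cite{BS}. This led to the following
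question (see \cite{Long}).

\begin{question}[Smillie]
Which subshifts are fixed point sets of involutions of the full $2$-shift?
\end{question}

We abbreviate ``shift of finite type'' to SFT and write $\sigma$ for the
shift map; our general reference is \cite{LM}. An \emph{automorphism} of an
SFT is a homeomorphism commuting with $\sigma$. It is \emph{inert} if it acts
trivially on the dimension group. An automorphism of a full shift acts on the
dimension group by a positive rational number, so it is inert whenever it has
finite order. Hence the next question, studied by Long \cite{Long} for
$p = 2$, contains the first.

\begin{question}
Let $X$ be a mixing SFT and $p$ a prime. Which subshifts $Y \subset X$ are
fixed point sets of inert automorphisms of $X$ of order $p$?
\end{question}

Inert automorphisms of finite order are known to act in a restricted way on
periodic points \cite{BF, Fiebig}. We describe the restriction with the
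following notion, used by Long for $p=2$.

\begin{definition}
A \emph{$p$-cascade} with base $n$ is a set of periodic orbits consisting of
$p$ orbits of length $n$ and $p-1$ orbits of length $p^k n$ for each
$k \geq 1$.
\end{definition}

Kim and Roush \cite{KR97} treated the case $Y = \emptyset$. They showed that
if $X$ satisfies the necessary condition on periodic points, then some SFT
shift equivalent to $X$ has an inert automorphism of order $p$ without fixed
points. For $p = 2$ and general $Y$, Long \cite{Long} showed that the periodic
orbits of $X \setminus Y$ must be a disjoint union of $2$-cascades. He proved
the converse when the zeta function of $X$ is congruent to $1$ modulo $2$,
again after replacing $X$ by a shift equivalent SFT.

According to the recent preprint \cite{Dec}, sign-gyration numbers are the
only obstruction to realizing a shift equivalence of mixing SFTs by a
conjugacy. Where the obstruction vanishes, this removes the replacement of $X$
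from the two results above. In particular it offers another route to
Question~1 with $Y$ taken up to conjugacy. It does not remove the hypothesis
on the zeta function. We make no use of \cite{Dec}.

The general answer needs one more invariant. Let $A$ be the adjacency matrix
of a graph whose edge shift is conjugate to $X$, and put
\[
 R := \FF_p[t], \qquad \DD_p(X) := \coker_R (I - tA).
\]
This $R$-module is the dimension module of $X$ reduced modulo $p$. Two SFTs
have isomorphic modules $\DD_p$ exactly when their matrices are shift
equivalent over $\FF_p$, that is, similar over $\FF_p$ after their nilpotent
parts are discarded.

From now on $p$ is a prime and $X$ is a mixing SFT of entropy
$\log\lambda > 0$. Our main result settles Question~2.

\begin{theorem}\label{THM:main}
A subshift $Y \subsetneq X$, possibly empty, is the fixed point set of an
inert automorphism of $X$ of order $p$ if and only if
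\begin{enumerate}
 \item[(i)] $Y$ is of finite type;
 \item[(ii)] $\DD_p(Y) \cong \DD_p(X)$;
 \item[(iii)] the set of periodic orbits of $X \setminus Y$ is a disjoint
 union of $p$-cascades.
\end{enumerate}
\end{theorem}

Condition (ii) cannot be omitted. Let $X$ be the edge shift of
$\left(\begin{smallmatrix} 1 & 1 \\ 2 & 1 \end{smallmatrix}\right)$ and let $Y$
consist of its two $\sigma$-fixed points. Exchanging the two parallel edges is
an inert involution, and its fixed point set has the same periodic points as
$Y$. Thus (i) and (iii) hold with $p = 2$. But $\DD_2(X) = R/(1-t)^2$ is
cyclic and $\DD_2(Y) = R/(1-t) \oplus R/(1-t)$ is not. So the cascade
condition alone is not sufficient in general.

We obtain Theorem~\ref{THM:main} from a statement about extensions. By an
\emph{action} on an SFT we mean an automorphism $U$ with $U^p = \id$. It is
\emph{free} if $\Fix(U) = \emptyset$.

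\begin{theorem}\label{THM:extension}
Let $Y \subsetneq X$ be an SFT and $V$ an inert action on $Y$. Then $V$
extends to an inert action $U$ on $X$ with $\Fix(U) = \Fix(V)$ if and only if
$Y$ satisfies \textup{(ii)} and \textup{(iii)}.
\end{theorem}

If $Y$ is given only up to conjugacy, the answer can be read off from
matrices. Write $X_A$ for the edge shift of $A$, and $o_n(A)$ for the number
of its periodic orbits of length $n$.

\begin{theorem}\label{THM:matrix}
Let $X = X_A$, let $A'$ be a square matrix over $\ZZ_{\geq 0}$, and put
$d_n := o_n(A) - o_n(A')$. Then $X_{A'}$ is conjugate to the fixed point set
of an inert automorphism of $X$ of order $p$ if and only if $A'$ has spectral
radius less than $\lambda$, $A'$ is shift equivalent to $A$ over $\FF_p$, and
\begin{equation}\label{EQ:ineq}
 d_n \ \geq\ (p-1) \sum_{k \geq 1,\ p^k \mid n} p^{-k}\, d_{n/p^k}
 \qquad \text{for all } n \geq 1.
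\end{equation}
These conditions are decidable.
\end{theorem}

For $A = (2)$ and $p = 2$ this answers Question~1; the shift equivalence then
means that $A'$ is nilpotent modulo $2$.

Section~\ref{SEC:proofs} derives the three theorems from two lemmas and a
proposition. The lemmas are proved in Section~\ref{SEC:inert}. The
proposition, which is the main construction, is proved in
Section~\ref{SEC:presentations}. The algebra it requires is in the appendix.

\section{Proofs}\label{SEC:proofs}

We begin with necessity. For an action $U$ on an SFT and $j \in \ZZ/p$, put
\[
 \nu(n, j) := \#\{x : \sigma^n x = U^j x\}.
\]
Let $\omega := e^{2\pi i/p}$. Since $p$ is prime, integers $m_j$ satisfy
$\sum_{j \in \ZZ/p} m_j \omega^j = 0$ if and only if they are all equal.

The first half of the next lemma is essentially due to Franks
\cite[Proposition~2.9]{BLR}, and the second to Fiebig \cite{Fiebig}. We recall
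the proof in \S\ref{SEC:inert}.

\begin{lemma}\label{LEM:graph}
Let $U$ be an action on an SFT. The SFT can be presented by a $0$--$1$ matrix
$D$ so that $U$ is induced by a permutation $P$ of the vertices. The following
are then equivalent: $U$ is inert; $D^k P = D^k$ for some $k$; for each $n$,
$\nu(n,j)$ is independent of $j$.
\end{lemma}

\begin{proof}[Proof of necessity in Theorem~\ref{THM:extension}]
The argument for (ii) is the usual one of Smith theory. For an abelian group
$\Lambda$ on which $\ZZ/p$ acts with generator $P$, let
\[
 \widehat{H}(\Lambda) := \ker(P - 1) / (1 + P + \dots + P^{p-1})\Lambda.
\]
Apply Lemma~\ref{LEM:graph} to $U$, and let $\Lambda$ be the free abelian
group on the vertices. Then $\widehat{H}(\Lambda)$ is the $\FF_p$-vector space
on the fixed vertices. The matrix $D$ acts on it by its submatrix on these
vertices, and this submatrix presents $\Fix(U)$. Now $\widehat{H}$ commutes
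with direct limits, and $P$ acts trivially on the dimension group
$\varinjlim(\Lambda, D)$. Hence $\DD_p(\Fix(U)) \cong \DD_p(X)$. Likewise
$\DD_p(\Fix(V)) \cong \DD_p(Y)$, and (ii) follows.

For (iii), divide the periodic points of $X \setminus Y$ into orbits of the
group generated by $\sigma$ and $U$. Say that such a class has type $(m,j)$ if
$\sigma^m = U^j$ on it and $m \geq 1$ is minimal. A class of type $(m,0)$
consists of $p$ orbits of length $m$. A class of type $(m,j)$ with $j \neq 0$
is one orbit of length $pm$. In either case it contributes $pm$ to
$\nu(sm, sj)$ for each $s \geq 1$, and nothing else.

Let $b(m,j)$ be the number of classes of type $(m,j)$. Both $U$ and $V$ are
inert, so $\sum_j \omega^j \nu(n,j) = 0$ also when only points of
$X \setminus Y$ are counted. Multiplying by $-t^n/(pn)$, summing over $n$ and
exponentiating, we get
\begin{equation}\label{EQ:twisted}
 \prod_{m \geq 1} \prod_{j \in \ZZ/p} (1 - \omega^j t^m)^{b(m,j)} = 1.
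\end{equation}
Put $a_m := b(m,0)$ and $c_m := a_m + c_{m/p}$, where $c_{m/p} = 0$ if
$p \nmid m$. We show by induction that $b(m,j) = c_m$ for $j \neq 0$. If this
holds for all $m' < m$, the factor of \eqref{EQ:twisted} indexed by $m'$ is
$(1 - t^{pm'})^{c_{m'}} (1 - t^{m'})^{-c_{m'/p}}$. The product of these
factors is $(1 - t^m)^{c_{m/p}}$ modulo $t^{m+1}$. The coefficient of $t^m$ in
\eqref{EQ:twisted} therefore gives $c_m + \sum_{j \neq 0} b(m,j)\omega^j = 0$,
which completes the induction.

Thus the number of orbits of length $n$ in $X \setminus Y$ is
\begin{equation}\label{EQ:count}
 p\, a_n + (p-1) \sum_{k \geq 1,\ p^k \mid n} a_{n/p^k}.
\end{equation}
This is exactly what is needed to form $a_m$ cascades with base $m$ for every
$m$.
\end{proof}

We turn to sufficiency. A \emph{graph} will be a finite directed graph
$\Gamma$ whose edges have positive integer lengths. Subdividing the edges into
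pieces of length one gives an edge shift $X_\Gamma$. A \emph{bundle} is a set
of $p$ edges with the same initial vertex, terminal vertex and length. A
\emph{presentation} of $(X, Y)$ is a graph $\Gamma$ with a subgraph $B$ such
that some conjugacy $X_\Gamma \to X$ takes $X_B$ onto $Y$.

\begin{lemma}\label{LEM:extend}
Let $\Gamma_0$ be a subgraph of $\Gamma$ such that the edges outside
$\Gamma_0$ can be partitioned into bundles. Then every inert action on
$X_{\Gamma_0}$ extends to an inert action on $X_\Gamma$ with the same fixed
point set.
\end{lemma}

\begin{proposition}\label{PROP:main}
Let $Y \subsetneq X$ be an SFT satisfying \textup{(ii)} and \textup{(iii)}.
Then there are a presentation $(\Gamma, B)$ of $(X,Y)$ and a subgraph $Z$ with
no vertex in common with $B$, such that $X_Z$ has a free inert action and the
edges outside $B \cup Z$ can be partitioned into bundles.
\end{proposition}

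These are proved in \S\ref{SEC:inert} and \S\ref{SEC:presentations}.

\begin{proof}[Proof of sufficiency in Theorem~\ref{THM:extension}]
Apply Lemma~\ref{LEM:extend} with $\Gamma_0 = B \cup Z$ to the action that is
$V$ on $X_B$ and the free inert action on $X_Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
The fixed point set of an action is of finite type by Lemma~\ref{LEM:graph}.
The rest is Theorem~\ref{THM:extension} with $V = \id$.
\end{proof}

We will use the identity
$(1-t^n)^p \prod_{k=1}^{m} (1 - t^{p^k n})^{p-1} = 1 - t^{p^{m+1}n}$ in $R$. It
shows that for any cascade and any $Q$,
\begin{equation}\label{EQ:cascade}
 \prod_{|O| < Q} (1 - t^{|O|}) \equiv 1 \pmod{p,\ t^Q},
\end{equation}
where $O$ runs over the orbits in the cascade and $|O|$ is the length.

\begin{proof}[Proof of Theorem~\ref{THM:matrix}]
Define rational numbers $a_n$ recursively by setting \eqref{EQ:count} equal to
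$d_n$, and put $c_n := a_n + c_{n/p}$. Then $d_n = p c_n - c_{n/p}$. Hence the
right side of \eqref{EQ:ineq} is $(p-1)c_{n/p}$, and \eqref{EQ:ineq} says that
$a_n \geq 0$. A proper subshift of $X$ has smaller entropy, so necessity
follows from Theorem~\ref{THM:main}.

Conversely, assume the three conditions. The shift equivalence gives
\[
 \prod_n (1-t^n)^{d_n} = \det(I - tA)/\det(I - tA') \equiv 1 \pmod p.
\]
If $a_m$ is an integer for all $m < n$, then $pa_n$ is an integer, and by
\eqref{EQ:cascade} the product is $(1-t^n)^{pa_n}$ modulo $(p, t^{n+1})$. So
$a_n$ is an integer too. All $d_n$ are nonnegative, so $X_{A'}$ embeds in $X$
as a proper subshift by Krieger's theorem \cite{Krieger}. The image satisfies
(i)--(iii).

Finally, suppose that $A'$ has spectral radius less than $\lambda$. Then
$n d_n = \lambda^n + O(\mu^n)$ for some $\mu < \lambda$, and the right side of
\eqref{EQ:ineq} is $O(\lambda^{n/2})$. The constants can be computed from the
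eigenvalues of $A$ and $A'$, so only a computable finite range of $n$ has to
be tested.
\end{proof}

\section{Inertness}\label{SEC:inert}

Let $U$ be an action on the edge shift of a graph with edges of length one.
Choose $r \geq 1$ so that $(U^j x)_i$ depends only on $x_{[i-r, i+r]}$ for
every $j$. The \emph{state} of $x$ at $i$ is
\[
 S_i(x) := \big( (U^j x)_{[i-r,\, i+r)} \big)_{j \in \ZZ/p}.
\]
Suppose that $S_i(x) = S_i(y)$. Let $z$ be the path that agrees with $x$ on
$(-\infty, i+r)$ and with $y$ on $[i-r, \infty)$. Then $U^j z$ agrees with
$U^j x$ on $(-\infty, i)$ and with $U^j y$ on $[i, \infty)$. Since $U^j x$ and
$U^j y$ agree on $[i-r, i+r)$, we obtain
\begin{equation}\label{EQ:splice}
 S_m(z) = S_m(x) \quad (m \leq i), \qquad S_m(z) = S_m(y) \quad (m \geq i).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{LEM:graph}]
Let $\Delta$ be the graph whose vertices are the states and whose edges are
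the pairs $(S_0(x), S_1(x))$, and let $D$ be its matrix. By \eqref{EQ:splice},
$x \mapsto (S_i(x))_i$ is a conjugacy onto the bi-infinite paths of $\Delta$.
It carries $U$ to the cyclic permutation $P$ of the components of a state.

The permutation $P$ is trivial on the direct limit under $D$ exactly when
$D^k(P - I) = 0$ for some $k$. This means that $D$ is nilpotent on each
eigenspace of $P$ with eigenvalue different from $1$, or equivalently that all
$D^n$ have trace zero there. Since $\nu(n,j)$ is the trace of $D^n P^{-j}$,
this is equivalent to the last condition.
\end{proof}

Extensions of inert automorphisms from subshifts were studied in
\cite{KR91, BK}. Here we must also control the order and the fixed points.

\begin{proof}[Proof of Lemma~\ref{LEM:extend}]
Subdivide the edges of $\Gamma_0$, and let $r, \Delta, D, P$ belong to the
given action $V$. Fix $k$ with $D^k P = P D^k = D^k$. Let $\ell$ be $2r$ plus
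the number of vertices of $\Gamma_0$. A path in $\Gamma_0$ has a well-defined
state at each position at distance at least $\ell$ from its ends, because the
relevant part of it extends to a bi-infinite path. Property \eqref{EQ:splice}
remains valid at such positions.

For a vertex $u$, a state $S$ and $m \geq \ell$, consider the right-infinite
paths in $\Gamma_0$ that start at $u$ and have state $S$ at position $m$. Let
$\eta_m(u,S)$ be the number of their initial segments of length $m$. By
\eqref{EQ:splice},
\[
 \eta_{m+1}(u, S) = \sum_{S'} \eta_m(u, S')\, D(S', S).
\]
Hence $\eta_{\ell+k}(u, S) = \eta_{\ell+k}(u, PS)$. Call such a segment of
length $\ell+k$, together with the state $S$, a \emph{head}. The equality lets
us choose a $\ZZ/p$-action on the heads starting at $u$ that covers the action
of $P$ on states. In the same way we define the \emph{tails} ending at $u$ and
choose an action on them.

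By \eqref{EQ:splice}, a path of length at least $2(\ell+k)$ in $\Gamma_0$ is
the same thing as a head, a path in $\Delta$ and a tail with matching states.
Acting on the three parts gives a $\ZZ/p$-action on these paths that preserves
the length and both endpoints. On shorter paths we use the trivial action. On
one-sided infinite paths we omit the head or the tail, and on bi-infinite
paths we use $V$.

Order each bundle cyclically. A point $x \in X_\Gamma$ is a concatenation of
edges from bundles and maximal paths in $\Gamma_0$. Define $Ux$ by replacing
each edge from a bundle with the next edge of that bundle, and acting on each
maximal path as above. This is a sliding block code, it extends $V$, and
$U^p = \id$. It moves every point outside $X_{\Gamma_0}$.

It remains to check inertness. Let $x \notin X_{\Gamma_0}$ satisfy
$\sigma^n x = U^j x$. The record of which bundles occur at which positions is
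preserved by $U$, so it has period $n$. Given this record, the edges and
maximal paths in one period may be chosen arbitrarily, and they determine $x$.
Thus the number of such $x$ does not depend on $j$. The same holds on
$X_{\Gamma_0}$ because $V$ is inert, and Lemma~\ref{LEM:graph} applies.
\end{proof}

\section{Presentations}\label{SEC:presentations}

This section proves Proposition~\ref{PROP:main}. We use the calculus of
polynomial matrices developed by Kim, Roush and Wagoner \cite{KRW}; see also
\cite{BW}.

For a graph $\Gamma$, let $A_\Gamma(t)$ be the matrix whose $(i,j)$ entry is
the sum of $t^{|e|}$ over the edges $e: i \to j$, where $|e|$ is the length.
Let $M_\Gamma$ be $I - A_\Gamma$ reduced modulo $p$. Then
$\coker M_\Gamma \cong \DD_p(X_\Gamma)$. For $i \neq j$, let $E_{ij}(f)$ be the
elementary matrix with entry $f$ at $(i,j)$.

Let $e: i \to j$ be an edge of length $k$ with $i \neq j$. The \emph{row move}
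on $e$ deletes $e$ and adds an edge $ee'$ of length $|e|+|e'|$ for each edge
$e'$ leaving $j$. The \emph{column move} deletes $e$ and adds an edge $e'e$ for
each edge $e'$ entering $i$. These moves only regroup the edges of a
bi-infinite path, so they are conjugacies. If $e$ is not in $B$, they take a
presentation $(\Gamma, B)$ of $(X,Y)$ to another one. They replace $M_\Gamma$
by
\[
 E_{ij}(t^k)\, M_\Gamma \qquad \text{and} \qquad M_\Gamma\, E_{ij}(t^k),
\]
respectively. So one bundle of length $k$ from $i$ to $j$ suffices to multiply
$M_\Gamma$ on either side by $E_{ij}(\alpha t^k)$, for any $\alpha \in \FF_p$.
No edge outside that bundle is deleted.

Let $\mathcal{C}$ be a finite set of paths from $j$ that do not visit $i$
except possibly at their ends, none of which is an initial segment of another.
Perform row moves on $e$ and then on the edges $ew'$, where $w'$ runs over the
nonempty proper initial segments of members of $\mathcal{C}$, shortest first.
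This produces an edge $ew$ for every $w \in \mathcal{C}$. We call it
\emph{expanding $e$ along $\mathcal{C}$}. Column moves give expansion to the
left in the same way.

The next two lemmas provide the edges that our moves will consume.

\begin{lemma}\label{LEM:abundant}
Let $Y \subsetneq X$ be an SFT. There are a finite set $H$, an element
$v \in H$, a graph $B$ on $H$ with no edge at $v$, and constants
$\lambda_1 > \sqrt{\lambda}$ and $N_0$ with the following property. For every
$K$ there is a presentation $(\Gamma, B)$ of $(X,Y)$ with vertex set $H$ that
has at least $\lambda_1^k$ edges $i \to j$ of length $k$ outside $B$, for all
$i, j \in H$ and $N_0 \leq k \leq K$.
\end{lemma}

\begin{proof}
Choose $k_0 \geq 2$ with $\lambda^{k_0/2} > 2$ and
$3\sum_{k \geq k_0} \lambda^{-k} < 1$. Take a nonperiodic point of
$X \setminus Y$ and pass to a sufficiently high block presentation. Then $Y$
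is given by a subgraph $B$, and the central block of our point is a vertex
$i_0$ that meets no edge of $B$ and no cycle of length less than $k_0$.

The generating series $f(t)$ of first-return paths at $i_0$ satisfies
$f(1/\lambda) = 1$. Hence there are at least four such paths of some length
$k_1 \geq k_0$. Perform row moves on the non-loop edges leaving $i_0$ until
none is shorter than $k_1$, and delete the vertices that lie on no bi-infinite
path. We now have four loops $e_1, \dots, e_4$ of length $k_1$ at $i_0$.

Let $\Gamma'$ be this graph without $e_1$ and $e_2$. It is strongly connected
and aperiodic. Its first-return series dominates $f/2$, and so exceeds $1$ at
$t = \lambda^{-1/2}$. Thus, for some $\lambda_2 > \sqrt\lambda$, it has at
least $\lambda_2^k$ closed paths of length $k$ at $i_0$ for all large $k$.

Subdivide $e_1$ into $e^-: i_0 \to v$ and $e^+: v \to i_0$ with a new vertex
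$v$, and let $H$ be the resulting vertex set. For $i \neq v$, fix paths
$w_i: i \to i_0$ and $w_i': i_0 \to i$ in $\Gamma'$, and distinct positive
integers $s(i)$. Expand $e^-$ to the left along the paths
$w_i e_2 e_3^{s(i)}$. This gives edges $g_i: i \to v$. Put $w'_v := g_{i_0}$.

For each length up to $K$, distribute the closed paths $w$ at $i_0$ in
$\Gamma'$ of that length as evenly as possible among the elements of $H$. Let
$j(w)$ be the element assigned to $w$. Expand $e^+$ along the paths
$w e_2 w'_{j(w)}$, and then perform the row move on each $g_i$. The lengths of
$g_i$ and $w'_j$ do not depend on $K$. So any
$\lambda_1 \in (\sqrt\lambda, \lambda_2)$ works with a suitable $N_0$.
\end{proof}

\begin{lemma}\label{LEM:supply}
Let $(\Gamma, B)$ be a presentation and $L \leq \ell$. Suppose that a vertex
$v$ has three loops of length $L$ and one of length $L+1$. Suppose also that
for each $j \neq v$ there are bundles $v \to j$ and $j \to v$ outside $B$ of
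length at most $\ell$. Then for every $K$ there are moves, changing neither $B$
nor $M_\Gamma$, that produce at least $2^{(k-2\ell)/L - L}$ disjoint bundles
$i \to j$ of length $k$ whenever $(i,j) \neq (v,v)$ and
$2\ell + L^2 \leq k \leq K$.
\end{lemma}

\begin{proof}
Call the loops $a_1, a_2, a_3$ and $b$. Every $m \geq L^2$ can be written as
$xL + y(L+1)$ with $0 \leq y < L$, and then $x \geq m/L - L$. So there are at
least $2^{m/L - L}$ words $w$ in $a_1, a_2, b$ of total length $m$. We use all
words of total length at most $K$.

Let $g_j$ be an edge of the given bundle $v \to j$, and let $g_v := a_3$. For
each $i \neq v$, expand all $p$ edges of the bundle $i \to v$ along the paths
$w g_j$. Then, for each $j \neq v$, expand all $p$ edges of the bundle
$v \to j$ to the left along the paths $a_3 w$. Each row or column operation is
repeated $p$ times, so $M_\Gamma$ does not change.
\end{proof}

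Next we build the graph $Z$. Its role is to account for the short periodic
orbits of $X \setminus Y$.

\begin{lemma}\label{LEM:model}
Let a nonempty finite family of disjoint $p$-cascades and a number
$\gamma > 1$ be given. There is a constant $c$ such that for every large $Q$
there is a graph $Z$ with the following properties.
\begin{enumerate}
 \item[(a)] The number $n_Z$ of vertices satisfies $3 \leq n_Z \leq c \log Q$.
 \item[(b)] $X_Z$ has a free inert action.
 \item[(c)] The edges shorter than $Q$ are loops at distinct vertices. Their
 lengths, with multiplicity, are those of the orbits shorter than $Q$ in the
 given cascades.
 \item[(d)] At most $c\gamma^{k/2}$ edges of length $k$ leave any vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
By taking disjoint unions we may assume that there is one cascade, with base
$n$. Let $m \geq 1$ be minimal with $p^m n \geq (1 + m(p-1))Q$, so that
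$m = O(\log Q)$. We define a graph with $1 + m(p-1)$ vertices and edge labels
in $\ZZ/p$.

Each vertex has one loop. One loop has length $n$ and label $0$. The others
have length $p^k n$ and label $j$, for $0 \leq k < m$ and $j \neq 0$. Join the
vertices in a directed cycle by \emph{connecting edges} with label $0$, each of
length at least $Q$, with total length $p^m n$. Then replace one connecting
edge by $p-1$ parallel edges of the same length, labelled $1, \dots, p-1$.

Give an edge of length $k$ and label $j$ the weight $\omega^j t^k$, and let
$C$ be the weighted adjacency matrix. Then
\begin{align*}
 \det(I - C)
 &= (1 - t^n) \prod_{k=0}^{m-1} \prod_{j \neq 0} (1 - \omega^j t^{p^k n})
    - (\omega + \dots + \omega^{p-1})\, t^{p^m n} \\
 &= (1 - t^{p^m n}) + t^{p^m n} = 1.
\end{align*}
Let $Z_0$ be the $p$-fold covering graph defined by the labels. The deck
transformation is a free action on $X_{Z_0}$. For this action,
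\[
 \sum_{s \geq 1} \frac{t^s}{ps} \sum_j \omega^j \nu(s,j)
 = -\log\det(I - C) = 0,
\]
so it is inert by Lemma~\ref{LEM:graph}. The loops lift to $p$ cycles of length
$n$ and $p-1$ cycles of length $p^k n$ for $1 \leq k \leq m$. Every other
periodic orbit uses a connecting edge, and so has length at least $Q$.

Perform row moves on the non-loop edges of $Z_0$, shortest first, until none
is shorter than $Q$. Call the result $Z$; it satisfies (a) and (b). The edges
of $Z$ leaving a given vertex are distinct paths of $Z_0$, none an initial
segment of another. So at most one of them avoids the connecting edges. It
follows that the edges shorter than $Q$ are loops at distinct vertices, and
that they are the only periodic orbits shorter than $Q$. This proves (c).

At $t = \gamma^{-1/2}$, each row sum of $A_{Z_0}(t)$ is at most
$\gamma^{-1/2} + p\gamma^{-Q/2}$. For large $Q$ this is less than some
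$\theta < 1$ independent of $Q$. Hence at most $\gamma^{k/2}/(1-\theta)$ paths
of length $k$ leave a vertex of $Z_0$, and (d) follows.
\end{proof}

We record how elementary matrices adjust a single coefficient. Let $M$ be a
matrix over $R$ with $M \equiv I \pmod t$. Modulo $t^{k+1}$, left
multiplication by $E_{ij}(\alpha t^k)$ adds $\alpha t^k$ to the $(i,j)$ entry
and does nothing else. For $k \geq 2$ and $j \neq v$, consider the commutator
\begin{equation}\label{EQ:commutator}
 \big[ E_{jv}(\alpha t^{\lfloor k/2 \rfloor}),\
       E_{vj}(t^{\lceil k/2 \rceil}) \big].
\end{equation}
Modulo $t^{k+1}$, left multiplication by it adds $\alpha t^k$ to the $(j,j)$
entry, subtracts $\alpha t^k$ from the $(v,v)$ entry, and does nothing else.

Our last ingredient limits the number of edges of each length that an
equivalence consumes. It is proved in the appendix.

\begin{lemma}\label{LEM:algebra}
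For $n \geq 3$ there is $\kappa = \kappa(n,p)$ with the following property.
Let $Q \geq 2$ be even. Let $M, M'$ be $n \times n$ matrices over $R$,
congruent to $I$ modulo $t$, such that $M \equiv M' \pmod{t^Q}$ and
$\coker M \cong \coker M'$. Then for every $h \geq Q$ we can write $M' = EME'$,
where $E$ and $E'$ are products of matrices $E_{ij}(\alpha t^k)$ with
$k \geq Q/2$. In the two products together, each triple $(i,j,k)$ occurs at
most $5$ times if $k < h$, and at most $5 + 2\kappa$ times if $k \geq h$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{PROP:main}]
Take $H, v, B, \lambda_1, N_0$ from Lemma~\ref{LEM:abundant}, and fix a
partition into cascades as in (iii). Let $\beta(k)$ be the number of these
cascades with base at most $k/2$. It is bounded by the number of periodic
orbits of $X$ of length at most $k/2$, so $\beta(k) = O(\lambda^{k/2})$. Choose
$N \geq N_0$ such that some cascade has base less than $2N$, and
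\begin{equation}\label{EQ:N}
 \lambda_1^k \geq 5p + (p-1)\beta(k) \qquad \text{for all } k \geq N.
\end{equation}
Put $L := 2N$ and $\gamma := 2^{1/(2L)}$.

Apply Lemma~\ref{LEM:model} to the cascades with base less than $L$. Take $Q$
even and so large that, with $\ell := L + 1 + n_Z$,
\begin{equation}\label{EQ:Q}
 4\ell + 2L^2 \leq Q/2, \qquad
 5 + c\gamma^{k/2} \leq \gamma^k/2 \quad \text{for all } k \geq Q/2.
\end{equation}
This is possible because $\ell = O(\log Q)$. Put $M' := M_B \oplus M_Z$. The
space $X_Z$ has a free inert action, so the Smith theory argument of
\S\ref{SEC:proofs} gives $\DD_p(X_Z) = 0$. By (ii), every presentation
$(\Gamma, B)$ of $(X,Y)$ therefore satisfies
\begin{equation}\label{EQ:coker}
 \coker M_\Gamma \cong \coker M', \qquad \det M_\Gamma = \det M_B.
\end{equation}
The determinants are equal because they generate the same ideal and have
constant term $1$. Our goal is a presentation with $M_\Gamma = M'$.

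Start from the graph $\Gamma$ of Lemma~\ref{LEM:abundant} with $K = Q$. By
\eqref{EQ:N} we can \emph{reserve} the following disjoint bundles outside $B$.
\begin{enumerate}
 \item[(R1)] For each $j \in H \setminus \{v\}$ and $N \leq k < Q$: four
 bundles $v \to j$ and four bundles $j \to v$ of length $k$.
 \item[(R2)] For each $j \in H$, including $j = v$: one bundle $j \to v$ of
 length $L$, and one bundle $v \to j$ of each length $L, L+1, \dots, Q$.
\end{enumerate}
An edge is \emph{spare} if it is neither reserved nor in $B$. When we use a
reserved bundle for moves, its remaining edges become spare. Thus the number of
spare edges $i \to j$ of length $k$ is always congruent modulo $p$ to the
coefficient of $t^k$ in $(A_\Gamma - A_B)_{ij}$.

We will add $n_Z$ vertices by the following operation, called \emph{splitting
at $i \in H$}. Select the shortest bundle $v \to i$ from (R2) that has length
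at least $L+2$ and has not been selected before. We may also select one spare
loop at $i$. Make the selected edges end at a new vertex $z$, and then give $z$
a copy of each edge leaving $i$. This is an in-splitting, and the result is a
presentation with the same $B$. Among the copies is a bundle $z \to v$ of
length $L$ coming from (R2), which we reserve. So $z$ is joined to $v$ in both
directions by reserved bundles of length at most $\ell$. The loops at $z$ are
the copy of the selected spare loop, if there is one, and, when $i = v$, a
bundle of length greater than $L$.

\smallskip
\emph{Step 1. The short orbits.}
While some spare edge starting in $H$ is shorter than $L$, take a shortest one,
$e$. If $e$ is not a loop, perform the row move on it. If it is a loop at $i$,
split at $i$ with $e$ selected, and then perform the row move on
$e: i \to z$. In either case the spare edges starting in $H$ lose $e$ and gain
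only longer edges, so the process ends. Each splitting isolates a different
orbit of $X \setminus Y$ shorter than $L$. Hence there are at most $n_Z$
splittings, and (R2) does not run out.

At the end, no edge shorter than $L$ leads from $H$ to a new vertex. Edges
between distinct new vertices lead from later ones to earlier ones. The edges
within $H$ shorter than $L$ belong to $B$ or to (R1). Since $B$ has no edge at
$v$, a cycle in $H$ through $v$ has length at least $2N = L$. Consequently the
orbits of $X \setminus Y$ shorter than $L$ are exactly the loops that we have
split off. Their lengths are those of the members shorter than $L$ of the
cascades used to build $Z$.

\smallskip
\emph{Step 2. The remaining vertices.}
For $L \leq k < Q$, these cascades have at most $(p-1)\beta(k)$ members of
length $k$. By \eqref{EQ:N}, there were at least this many spare loops of
length $k$ at $v$, and Step~1 did not touch them. For each such member, split
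at $v$ with a loop of the same length selected. Then split at $v$ with no spare
loop selected until there are $n_Z$ new vertices.

By Lemma~\ref{LEM:model}(c), we can identify the new vertices with those of
$Z$ so that
\[
 M_\Gamma = \begin{pmatrix} M_B + t^L F & t^L F' \\ * & T \end{pmatrix},
\]
where $F, F'$ have entries in $R$, the matrix $T$ is triangular, and the
diagonal part of $T$ is congruent to $M_Z$ modulo $t^Q$. By
\eqref{EQ:cascade}, $\det T \equiv 1 \pmod{t^Q}$.

\smallskip
\emph{Step 3. The rows of $H$.}
Suppose that the rows of $M_\Gamma$ and $M'$ indexed by $H$ agree modulo $t^k$,
where $L \leq k < Q$. Let $i \in H$ and $j \neq i$, and let
$\alpha \in \{0, \dots, p-1\}$ be the number modulo $p$ of spare edges
$i \to j$ of length $k$. Row moves on $\alpha$ of these edges correct the
coefficient of $t^k$ at $(i,j)$. Next, for each $j \in H \setminus \{v\}$,
correct the coefficient at $(j,j)$ by a commutator \eqref{EQ:commutator}, using
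bundles from (R1). As $k$ varies, each pair of endpoints and each length is
needed at most four times, so (R1) suffices.

Modulo $t^{k+1}$, the only possible error left in these rows is a term
$\varepsilon t^k$ at $(v,v)$. The block $T$ has not changed, so
\[
 \det M_\Gamma \equiv (1 + \varepsilon t^k) \det M_B \pmod{t^{k+1}}.
\]
By \eqref{EQ:coker}, $\varepsilon = 0$. Inductively, the rows indexed by $H$
agree modulo $t^Q$.

\smallskip
\emph{Step 4. The rows of $Z$.}
For $k = 1, \dots, Q-1$ in turn, remove the off-diagonal terms of degree $k$
from the other rows by row moves on spare edges, as in Step~3. Each such move
adds to the row of a new vertex a multiple of the row of an earlier new vertex
or of a vertex of $H$. Modulo $t^Q$, this keeps $T$ triangular with the same
diagonal. We arrive at $M_\Gamma \equiv M' \pmod{t^Q}$.

\smallskip
\emph{Step 5. Equality.}
Let $\kappa$ be the constant of Lemma~\ref{LEM:algebra} for $n = |H| + n_Z$,
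and choose $h \geq Q$ with $\gamma^h \geq 4\kappa$. By \eqref{EQ:coker}, that
lemma gives $M' = E M_\Gamma E'$. Let $K$ exceed all exponents in the factors
of $E$ and $E'$, and all lengths of edges of $Z$.

The bundles from (R2) and the reserved bundles $z \to v$ are still present, so
Lemma~\ref{LEM:supply} applies with our $L$ and $\ell$. By \eqref{EQ:Q}, it
provides at least $\gamma^k$ bundles $i \to j$ of length $k$ for
$(i,j) \neq (v,v)$ and $Q/2 \leq k \leq K$, and it leaves $M_\Gamma$ unchanged.
Set aside one of these bundles for each edge of $Z$ of length at least $Q$,
with the same endpoints and length. Assign another to each factor of $E$ and
$E'$. For given $(i,j,k)$ this requires at most $5 + c\gamma^{k/2}$ bundles,
and $2\kappa$ more if $k \geq h$. By \eqref{EQ:Q} and the choice of $h$, there
are enough.

Perform the moves corresponding to the factors. The result is a presentation
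$(\Gamma, B)$ with $A_\Gamma \equiv A_B \oplus A_Z \pmod p$. It contains a copy
of $Z$ on the new vertices. Indeed, the long edges of $Z$ can be taken from the
bundles set aside, and each short loop is present because its coefficient in
$A_\Gamma$ is $1$ modulo $p$. The number of edges outside $B \cup Z$ with given
endpoints and length is divisible by $p$, so these edges can be partitioned
into bundles.
\end{proof}

\appendix
\section*{Counting Elementary Matrices}

Here we prove Lemma~\ref{LEM:algebra}. For $n \geq 3$ and a nonzero ideal $J$
of $R$, let $\SL_n(R, J)$ be the group of matrices in $\SL_n(R)$ congruent to
$I$ modulo $J$. We use three known results.
\begin{enumerate}
 \item[(A)] $\SL_n(R,J)$ is generated by the $\SL_n(R)$-conjugates of the
 matrices $E_{ij}(f)$ with $f \in J$. This is the function field case of the
 theorem of Bass, Milnor and Serre \cite[Theorems~3.6 and~4.1]{BMS}.
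 \item[(B)] Every element of the group generated by these conjugates is a
 product of boundedly many of them, with a bound independent of $J$. This is
 due to Trost \cite[Theorem~3.1]{Trost}; for number rings it goes back to
 Carter, Keller and Paige \cite{Morris}.
 \item[(C)] Let $S$ be a commutative ring, $\mathfrak{a}$ an ideal of $S$,
 $g \in \SL_n(S)$ and $f \in \mathfrak{a}^2$. Then $g E_{ij}(f) g^{-1}$ is a
 product of matrices $E_{kl}(f')$ with $f' \in \mathfrak{a}$. This follows from
 Suslin's normality theorem and a result of Tits; see \cite{Nica}.
\end{enumerate}

\begin{lemma}\label{LEM:bounded}
There is $\kappa = \kappa(n,p)$ such that, for every $h \geq 1$, each element
of $\SL_n(R, t^{2h}R)$ is a product of at most $\kappa$ matrices $E_{ij}(f)$
with $f \in t^h R$.
\end{lemma}

\begin{proof}
Let $S$ be the coordinate ring of $\SL_n$ over $\ZZ$ with two variables $x, y$
adjoined. Apply (C) to the generic matrix $g$, with $\mathfrak{a} = xS$ and
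$f = x^2 y$, and fix one factorization for each $(i,j)$. Specialize $x$ to
$t^h$, and $g$ and $y$ to arbitrary elements of $\SL_n(R)$ and $R$. This writes
each generator in (A), for $J = t^{2h}R$, as a product of a bounded number of
matrices of the required kind. Now use (A) and (B).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEM:algebra}]
The matrices $M$ and $M'$ have the same determinant $\delta$, and
$\delta(0) = 1$. Fix an index $v$. For $k = Q, \dots, 2h-1$ in turn, multiply
on the left by one matrix $E_{ij}(\alpha t^k)$ for each $i \neq j$ and one
commutator \eqref{EQ:commutator} for each $j \neq v$. We can choose them so
that the coefficients of $t^k$ agree with those of $M'$ away from $(v,v)$.
They then agree at $(v,v)$ as well, because the determinants are equal. This
produces $M_1 \equiv M' \pmod{t^{2h}}$. Only exponents at least $Q/2$ were
used, and each triple $(i,j,k)$ occurred at most five times.

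The matrices $M_1$ and $M'$ have the same Smith normal form. So
$G_0 M_1 G_0' = M'$ for some invertible $G_0$ and $G_0'$. We may assume that
$\det G_0 = 1$, because a diagonal normal form commutes with constant diagonal
matrices.

The group $\SL_n(R/\delta t^{2h}R)$ is generated by elementary matrices, so
$\SL_n(R)$ maps onto it. Since $\delta$ and $t$ are coprime, there is
$W \in \SL_n(R)$ with
\[
 W \equiv I \pmod \delta, \qquad W \equiv G_0^{-1} \pmod{t^{2h}}.
\]
Put $G := W G_0 \in \SL_n(R, t^{2h}R)$ and
\[
 G' := M_1^{-1} G^{-1} M' = G_0'\, (M')^{-1} W^{-1} M'.
\]
The second expression shows that $G'$ has entries in $R$, since
$W^{-1} \equiv I \pmod\delta$. The first shows that $\det G' = 1$ and
$G' \equiv I \pmod{t^{2h}}$, since $M_1$ is invertible over $\FF_p[[t]]$.

Thus $M' = G M_1 G'$, and Lemma~\ref{LEM:bounded} applies to both $G$ and $G'$.
Write each of the at most $2\kappa$ resulting factors $E_{ij}(f)$ as a product
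over the monomials of $f$. Only exponents $k \geq h$ appear, and each triple
$(i,j,k)$ occurs at most $2\kappa$ further times.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS} H. Bass, J. Milnor and J.-P. Serre,
Solution of the congruence subgroup problem for $SL_n$ $(n \geq 3)$ and
$Sp_{2n}$ $(n \geq 2)$,
{\it Publ. Math. IH\'{E}S} {\bf 33} (1967), 59--137.

\bibitem{BS} E. Bedford and J. Smillie,
The H\'{e}non family: the complex horseshoe locus and real parameter space,
{\it Contemp. Math.} {\bf 396} (2006), 21--36.

\bibitem{BF} M. Boyle and U.-R. Fiebig,
The action of inert finite-order automorphisms on finite subsystems of the
shift,
{\it Ergodic Theory Dynam. Systems} {\bf 11} (1991), 413--425.

\bibitem{BK} M. Boyle and W. Krieger,
Automorphisms and subsystems of the shift,
{\it J. Reine Angew. Math.} {\bf 437} (1993), 13--28.

\bibitem{BLR} M. Boyle, D. Lind and D. Rudolph,
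The automorphism group of a shift of finite type,
{\it Trans. Amer. Math. Soc.} {\bf 306} (1988), 71--114.

\bibitem{BW} M. Boyle and J. B. Wagoner,
Positive algebraic $K$-theory and shifts of finite type,
{\it Modern Dynamical Systems and Applications},
Cambridge University Press, 2004, 45--66.

\bibitem{Dec}
{\it Conjugacy for mixing subshifts of finite type is decidable},
preprint, arXiv:2612.45226.

\bibitem{Fiebig} U.-R. Fiebig,
Periodic points and finite group actions on shifts of finite type,
{\it Ergodic Theory Dynam. Systems} {\bf 13} (1993), 485--514.

\bibitem{KR91} K. H. Kim and F. W. Roush,
On the structure of inert automorphisms of subshifts,
{\it Pure Math. Appl. Ser. B} {\bf 2} (1991), 3--22.

\bibitem{KR97} K. H. Kim and F. W. Roush,
Free $Z_p$ actions on subshifts,
{\it Pure Math. Appl.} {\bf 8} (1997), 293--322.

\bibitem{KRW} K. H. Kim, F. W. Roush and J. B. Wagoner,
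Inert actions on periodic points,
{\it Electron. Res. Announc. Amer. Math. Soc.} {\bf 3} (1997), 55--62.

\bibitem{Krieger} W. Krieger,
On the subsystems of topological Markov chains,
{\it Ergodic Theory Dynam. Systems} {\bf 2} (1982), 195--202.

\bibitem{LM} D. Lind and B. Marcus,
{\it An Introduction to Symbolic Dynamics and Coding},
Cambridge University Press, 1995.

\bibitem{Long} N. Long,
Fixed point shifts of inert involutions,
{\it Discrete Contin. Dyn. Syst.} {\bf 25} (2009), 1297--1317.

\bibitem{Morris} D. W. Morris,
Bounded generation of $SL(n,A)$ (after D.~Carter, G.~Keller, and E.~Paige),
{\it New York J. Math.} {\bf 13} (2007), 383--421.

\bibitem{Nica} B. Nica,
A true relative of Suslin's normality theorem,
{\it Enseign. Math.} {\bf 61} (2015), 151--159.

\bibitem{Trost} A. A. Trost,
Stability, bounded generation and strong boundedness,
arXiv:2305.11562.

\end{thebibliography}
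\end{document}
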